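\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\biboptions{sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of resolvability in products of isodyne spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of two theorems of A.~Lipin, which assert $\omega$-resolvability of:

I. Products of two regular isodyne spaces of cardinality $\omega_1$;

II. Products of $n+2$ Hausdorff isodyne spaces of cardinality $\omega_n$.

In all the uncountable cases one explicit colouring does the work. It needs only two factors and no separation axioms, and it gives maximal resolvability.
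\end{abstract}

\maketitle

\section{Introduction}

For a cardinal $\kappa$, a space $X$ is $\kappa${\it -resolvable} if some function $X \to \kappa$ takes every value on every nonempty open set; equivalently, if $X$ has $\kappa$ disjoint dense subsets.
The space is {\it isodyne} if each of its nonempty open sets has $|X|$ points.
An isodyne space $X$ is {\it maximally resolvable} if it is $|X|$-resolvable.

Lipin proved statement II for $n=0$ in \cite{LipinSquares}, and statements I and II in general in \cite[Theorems 3.7 and 4.5]{LipinSmall}.
His proof of I passes through the Illanes--Bhaskara Rao theorem, hereditarily irresolvable subspaces and a decomposition of the factors into separated countable blocks.
His proof of II rests on a different construction, an assignment of lines to the points of $\omega_n^{n+2}$.
We replace both by a direct proof that two isodyne spaces of cardinality $\lambda^+$, with $\lambda$ regular, have a maximally resolvable product (Theorem \ref{TSucc}).
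This gives I (Corollary \ref{CReg}) and, together with a few lines for the countable case, II (Theorem \ref{TCube}).

The statement of Theorem \ref{TSucc} also follows at once from a much harder known result: for regular $\lambda$ there is a colouring of $\lambda^+ \times \lambda^+$ that takes all $\lambda^+$ colours on each product of two unbounded sets.
That result is due to Shelah for uncountable $\lambda$ (see \cite{Shelah1997}) and to Moore for $\lambda = \omega$ \cite{Moore2006}; Rinot and Todorcevic gave a uniform proof \cite{RT2013}.
We neither use nor reprove it.
Our contribution is to show that, once the colouring may depend on the topology, no walks on ordinals, oscillations or coherent sequences are needed.
We do borrow Ulam's matrix \cite{Ulam1930} and the idea of Todorcevic's square-bracket operation \cite{Todorcevic1987}, and the countable case follows Lipin.
Everything taken from these sources is proved below.

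\section{Preliminaries}

In this section and the next, $\lambda$ is an infinite regular cardinal, $\kappa = \lambda^+$ and $S = \{\delta < \kappa : \mathrm{cf}\,\delta = \lambda\}$.
Ordinals are less than $\kappa$ unless stated otherwise, and $\min\emptyset = \sup\emptyset = 0$.
We use only the basic facts about clubs in $\kappa$: the set $S$ is stationary, and both intersections of $\lambda$ clubs and diagonal intersections of clubs are clubs \cite[Chapter 8]{Jech2003}.

For each $x < \kappa$ fix an injection $e_x : x \to \lambda$, and extend it by putting $e_x(\xi) = \lambda$ for $\xi \geq x$. Then
\begin{equation}\label{ESmall}
|\{\xi : e_x(\xi) \leq i\}| < \lambda \quad \text{for all } x < \kappa \text{ and } i < \lambda.
\end{equation}
The two propositions of this section are forms of Ulam's argument \cite{Ulam1930}.

\begin{proposition}\label{PSplit}
There is a function $h : \kappa \to \kappa$ such that $h[E \cap S] = \kappa$ for every club $E$.
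\end{proposition}
\begin{proof}
For each $\xi$, the $\lambda$ sets $S_{\xi,i} = \{\delta \in S : e_\delta(\xi) = i\}$, $i < \lambda$, cover $S \setminus (\xi+1)$, so one of them is stationary.
A single $i$ works for $\kappa$ many $\xi$, and for this $i$ the sets $S_{\xi,i}$ are pairwise disjoint, as each $e_\delta$ is injective on $\delta$.
So $S$ has $\kappa$ disjoint stationary subsets. Let $h$ take the value $\gamma$ on the $\gamma$-th of them.
\end{proof}

\begin{definition}
Let $A \subseteq \kappa$ be unbounded. An ordinal $\xi$ is $A${\it -good} if for all $\alpha < \kappa$ and $i < \lambda$ there is $x \in A \setminus \alpha$ with $e_x(\xi) > i$.
\end{definition}

\begin{proposition}\label{PGood}
If $A \subseteq \kappa$ is unbounded, then all sufficiently large ordinals are $A$-good.
\end{proposition}
\begin{proof}
If $\xi$ is not $A$-good, choose $\alpha_\xi < \kappa$ and $i_\xi < \lambda$ such that $e_x(\xi) \leq i_\xi$ for all $x \in A \setminus \alpha_\xi$.
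If there are $\kappa$ many such $\xi$, take $\lambda$ of them with the same $i_\xi$.
Any $x \in A$ above their ordinals $\alpha_\xi$ contradicts \eqref{ESmall}.
\end{proof}

\section{Resolvability in products of spaces of cardinality $\lambda^+$}

The following function is modelled on the square-bracket operation of \cite{Todorcevic1987}. Its threshold $e_x(\xi)$ is controlled by a third variable $\xi$.

\begin{definition}
For $\xi,x,y < \kappa$ put
$$T(\xi,x,y) = \min\{\zeta \geq x : e_y(\zeta) \leq e_x(\xi)\}.$$
\end{definition}

\begin{lemma}\label{LBracket}
For every unbounded $A \subseteq \kappa$ there is a club $E_A$ with the following property.
If $\delta \in E_A \cap S$, $\xi < \delta < y$ and $\xi$ is $A$-good, then $T(\xi,x,y) = \delta$ for cofinally many $x \in A \cap \delta$.
\end{lemma}
\begin{proof}
For $i < \lambda$ let $A_{\xi,i} = \{x \in A : e_x(\xi) = i\}$.
For club many $\delta$, either $A_{\xi,i} \subseteq \delta$ or $A_{\xi,i} \cap \delta$ is cofinal in $\delta$.
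Intersecting over $i$, and then diagonally over $\xi$, we get a club $E_A$ whose members $\delta$ satisfy this alternative for all $\xi < \delta$ and $i < \lambda$.

Let $\delta$, $\xi$, $y$ be as in the statement.
As $\xi$ is $A$-good, there is $x' \in A \setminus \delta$ with $i = e_{x'}(\xi) > e_y(\delta)$, and $i < \lambda$ because $\xi < x'$.
Thus $A_{\xi,i} \not\subseteq \delta$, so $A_{\xi,i} \cap \delta$ is cofinal in $\delta$.
The set $\{\zeta < \delta : e_y(\zeta) \leq i\}$ is bounded in $\delta$, by \eqref{ESmall} and $\mathrm{cf}\,\delta = \lambda$.
Every $x \in A_{\xi,i} \cap \delta$ above this set satisfies $T(\xi,x,y) = \delta$.
\end{proof}

It remains to compute a suitable $\xi$ from the two coordinates of a point. This is where the topology enters.

\begin{theorem}\label{TSucc}
Let $\lambda$ be an infinite regular cardinal. If $X$ and $Y$ are isodyne spaces of cardinality $\kappa = \lambda^+$, then $X \times Y$ is $\kappa$-resolvable.
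\end{theorem}
\begin{proof}
Let both spaces have underlying set $\kappa$, so that their nonempty open sets are unbounded.
We may assume that every final segment $\kappa \setminus \alpha$ is open in $Y$.
Indeed, adding these sets to the topology keeps $Y$ isodyne, and a set dense in a finer topology is dense in the original one.

For $y \in Y$ and $\xi < \kappa$ consider the upper limit of $e_z(\xi)$ as $z$ tends to $y$:
$$d_y(\xi) = \min\Big\{\sup_{z \in W} e_z(\xi) : W \text{ is open in } Y,\ y \in W\Big\}.$$
Then $e_y(\xi) \leq d_y(\xi) \leq \lambda$, and $d_z(\xi) \leq d_y(\xi)$ for all $z$ in some neighbourhood of $y$. Put
\begin{align*}
N_\xi &= \mathrm{Int}_Y\{y : d_y(\xi) = \lambda\}, & a(y) &= \min\{\xi : y \in N_\xi\},\\
C_y &= \{\xi : d_y(\xi) \leq d_y(\zeta) \text{ for all } \zeta \geq \xi\}, & b(x,y) &= \sup(C_y \cap x),
\end{align*}
and define $c : X \times Y \to \kappa$ by
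$$c(x,y) = \begin{cases}
T(a(y),y,x), & y < x;\\
T(b(x,y),x,y), & x \leq y.
\end{cases}$$

Fix nonempty open sets $U \subseteq X$ and $V \subseteq Y$.
We show that $c[U \times V] \supseteq E \cap S$ for some club $E$.
This suffices, because then $h \circ c$ maps $U \times V$ onto $\kappa$, where $h$ is given by Proposition \ref{PSplit}.

\medskip

I. {\it The set $V$ meets some $N_\xi$.}
Take the least such $\xi$ and put $W = V \cap N_\xi$. Then $a(y) = \xi$ for all $y \in W$.
Each $W \setminus \alpha$ is a nonempty open subset of $N_\xi$, so the supremum of $e_z(\xi)$ over $z \in W \setminus \alpha$ is $\lambda$. Hence $\xi$ is $W$-good.

Let $\delta \in E_W \cap S$ be above $\xi$, and choose $x \in U$ above $\delta$.
Lemma \ref{LBracket} gives $y \in W \cap \delta$ with $T(\xi,y,x) = \delta$. That is, $c(x,y) = \delta$.

\medskip

II. {\it The set $V$ meets no $N_\xi$.}
By Proposition \ref{PGood}, fix $\alpha$ such that all ordinals $\geq \alpha$ are $U$-good.
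Choose $z \in V$ and $\eta \geq \alpha$ for which $d_z(\eta)$ is as small as possible.
Take an open set $W$ with $z \in W \subseteq V$ such that $d_y(\eta) \leq d_z(\eta)$ for all $y \in W$.
By minimality, $\eta \in C_y$ for all $y \in W$.

Let $\delta \in E_U \cap S$ be above $\eta$.
Since $W$ misses $N_\delta$, there is $y \in W$ with $d_y(\delta) < \lambda$.
In particular $e_y(\delta) < \lambda$, so $\delta < y$.
Every $\zeta \in C_y \cap \delta$ satisfies
$$e_y(\zeta) \leq d_y(\zeta) \leq d_y(\delta) < \lambda,$$
so $|C_y \cap \delta| < \lambda$ by \eqref{ESmall}.
Therefore $\xi = \sup(C_y \cap \delta)$ satisfies $\eta \leq \xi < \delta$, and so $\xi$ is $U$-good.
Lemma \ref{LBracket} gives $x \in U$ with $\xi < x < \delta$ and $T(\xi,x,y) = \delta$.
As $C_y \cap x = C_y \cap \delta$, we have $b(x,y) = \xi$. That is, $c(x,y) = \delta$.
\end{proof}

Taking $\lambda = \omega$, we obtain statement I in a stronger form.

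\begin{corollary}\label{CReg}
Any two isodyne spaces of cardinality $\omega_1$, regular or not, have an $\omega_1$-resolvable, and hence $\omega$-resolvable, product.
\end{corollary}

Taking $\lambda = \omega_1$ gives a positive answer to \cite[Question 3.8]{LipinSmall}, which asks for $3$-resolvability of the product of two regular isodyne spaces of cardinality $\omega_2$.

\section{Resolvability in products of Hausdorff spaces}

Separation is needed only for countable factors.
The next result is \cite[Theorem 2.1]{LipinSquares}, and the argument is the two-dimensional case of Lipin's construction in \cite[Section 4]{LipinSmall}.

\begin{proposition}[Lipin]\label{PCountable}
If $X$ and $Y$ are Hausdorff isodyne spaces of cardinality $\omega$, then $X \times Y$ is $\omega$-resolvable.
\end{proposition}
\begin{proof}
Let both spaces have underlying set $\omega$.
For each $m < \omega$ choose pairwise disjoint open sets $P_m(k) \ni k$, $k < m$, in $X$, and pairwise disjoint open sets $Q_m(k) \ni k$, $k < m$, in $Y$.
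By recursion on $x + y$ define
$$\varphi(x,y) = \begin{cases}
\varphi(k,y) + 1, & k < y < x \text{ and } x \in P_y(k);\\
\varphi(x,k) + 1, & k < x < y \text{ and } y \in Q_x(k);\\
0, & \text{there is no such } k.
\end{cases}$$

Let $U \subseteq X$ and $V \subseteq Y$ be nonempty open sets.
If $(k,y) \in U \times V$ and $k < y$, then the open set $U \cap P_y(k)$ is nonempty, hence infinite, and so it contains some $x > y$.
Then $(x,y) \in U \times V$ and $\varphi(x,y) = \varphi(k,y) + 1$.
By symmetry, for every off-diagonal point of $U \times V$ there is another one at which $\varphi$ is larger by $1$.
Thus $\varphi[U \times V]$ contains all sufficiently large integers.
If $g : \omega \to \omega$ takes each value infinitely often, then $g \circ \varphi$ maps every such $U \times V$ onto $\omega$.
\end{proof}

\begin{theorem}\label{TCube}
Let $n < \omega$ and $m \geq 2$, for instance $m = n+2$.
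If $X_1, \dots, X_m$ are Hausdorff isodyne spaces of cardinality $\omega_n$, then $X_1 \times \dots \times X_m$ is $\omega_n$-resolvable, and hence $\omega$-resolvable.
\end{theorem}
\begin{proof}
The space $X_1 \times X_2$ is $\omega_n$-resolvable: by Proposition \ref{PCountable} if $n = 0$, and by Theorem \ref{TSucc} with $\lambda = \omega_{n-1}$ if $n > 0$.
Disjoint dense subsets of $X_1 \times X_2$ have disjoint dense preimages under the projection from the whole product.
\end{proof}

For statement II alone, even Theorem \ref{TSucc} can be skipped, because for $n > 0$ a third factor supplies the variable $\xi$.
Given unbounded $U_1, U_2, U_3 \subseteq \omega_n$, pick a $U_2$-good $\xi \in U_1$.
By Lemma \ref{LBracket}, the set $T[U_1 \times U_2 \times U_3]$ contains every $\delta \in E_{U_2} \cap S$ above $\xi$, so $h \circ T$ takes all values on $U_1 \times U_2 \times U_3$.

\end{document}
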